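\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\Dhat}{\widehat{D}}

\title{A short proof of area-strict continuity for functionals with linear growth on the space $\BV$}
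\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rindler and Shaw showed that the functional
\[
\mcF[u]:=\int_\Omega f(x,u(x),\nabla u(x))\;\dd x+\int_\Omega\int_0^1 f^\infty\left(x,u^\theta(x),\frac{\dd D^su}{\dd|D^su|}(x)\right)\dd\theta\;\dd|D^su|(x)
\]
is area-strictly continuous on $\BV(\Omega;\mbR^m)$ whenever $f$ is continuous, has a recession function and obeys the bound $|f(x,y,A)|\leq C(1+|y|^{d/(d-1)}+|A|)$. We give a short proof of their theorem, critical exponent included, from the chain rule and the Sobolev inequality in $\BV$. An explicit line integral in the $y$ variable replaces a smooth integrand by one which can be integrated by parts, and area-strict convergence makes the error small. Reshetnyak's theorems, the disintegration of measures and concentration-compactness are not needed.
\end{abstract}

\section{Introduction}

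Bounded sequences in $\W^{1,1}(\Omega;\mbR^m)$ can develop jumps in the limit. For this reason, the Direct Method for an energy with linear growth,
\begin{equation}\label{eqsobolevfunctional}
u\mapsto\int_\Omega f(x,u(x),\nabla u(x))\;\dd x,
\end{equation}
is carried out in the space $\BV(\Omega;\mbR^m)$ of functions of bounded variation, and one has to decide what the singular part of a derivative should cost.

One answer is supplied by relaxation, see~\cite{DMas80} for scalar problems and~\cite{AmbDal92,FonMul93} for vectorial ones. A relaxed functional is lower semicontinuous, however, so it agrees with~\eqref{eqsobolevfunctional} on $\W^{1,1}(\Omega;\mbR^m)$ only under a convexity assumption of some kind. A second answer is to extend~\eqref{eqsobolevfunctional} by continuity in the area-strict topology, for which smooth functions are dense. Rindler and Shaw~\cite[Theorem~1]{RinSha15} proved that this is possible with no convexity at all, and the purpose of this paper is to give a simpler proof of their result (the notation is explained in Section~\ref{secprelims}):

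\begin{theorem}[Rindler--Shaw]\label{thmmain}
Let $\Omega\subset\mbR^d$ be a bounded Lipschitz domain. Take $1\leq p\leq d/(d-1)$ if $d\geq2$, and $1\leq p<\infty$ if $d=1$. Suppose that $f\in\C(\Omega\times\mbR^m\times\mbR^{m\times d})$ has a recession function $f^\infty$ and that
\begin{equation}\label{eqgrowth}
|f(x,y,A)|\leq C(1+|y|^p+|A|)\quad\text{ on }\Omega\times\mbR^m\times\mbR^{m\times d}.
\end{equation}
For $u\in\BV(\Omega;\mbR^m)$, set
\[
\mcF[u]:=\int_\Omega f(x,u(x),\nabla u(x))\;\dd x+\int_\Omega\int_0^1 f^\infty\left(x,u^\theta(x),\frac{\dd D^su}{\dd|D^su|}(x)\right)\dd\theta\;\dd|D^su|(x).
\]
Then $\mcF[u_j]\to\mcF[u]$ whenever $u_j\to u$ area-strictly in $\BV(\Omega;\mbR^m)$.
\end{theorem}

If $f$ does not depend on $y$, this is a consequence of Reshetnyak's Continuity Theorem~\cite{Resh68}, see also~\cite{Dell91,KriRin10}. The dependence on $y$ causes two difficulties. The first is to determine which values $u_j$ takes where $Du_j$ concentrates. This was settled by Jerrard and Jung~\cite{JerJun04}, who lifted $Du$ to a measure on $\Omega\times\mbR^m$ and proved that the lifting is strictly continuous in $u$. The shorter proof of this fact in~\cite{RinSha15} extracts a weak* limit of liftings, disintegrates it, and identifies the fibres separately over continuity points and over jump points, the latter by two lemmas on measures with prescribed divergence. The second difficulty is the critical exponent $p=d/(d-1)$, which is treated in~\cite{RinSha15} by concentration-compactness, with the help of the Brezis--Lieb Lemma and the strict continuity of the trace. Theorem~\ref{thmmain} is then assembled using both of Reshetnyak's theorems and the density of smooth functions. Liftings have since been developed and applied in~\cite{RinSha19,Ruf18,Mucc22}, and the concentration-compactness argument has been carried over to other differential operators in~\cite{RaiSko19}.

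Our proof approximates the integrand instead of identifying a limit measure. By the chain rule, an integrand of the form
\begin{equation}\label{eqintronull}
\psi_0(x,y)+\sum_{i=1}^d\nabla_y\psi_i(x,y)\cdot A_i,\qquad\psi_0,\dots,\psi_d\in\C_c^\infty(\Omega\times\mbR^m),
\end{equation}
where $A_i$ is the $i$-th column of $A$, gives a functional which is continuous even in $\Lp^1$. For $m>1$ such integrands are very special, because most vector fields on $\mbR^m$ are not gradients. Along an area-strictly convergent sequence, though, the direction of the derivative stays close in the mean to a fixed smooth field. We therefore need~\eqref{eqintronull} to match the given integrand in only \emph{one} direction at each $x$. This prescribes a single directional derivative of each $\psi_i$, which can be arranged by integrating along lines. The resulting pointwise estimate, Lemma~\ref{lemapprox}, is the new ingredient of this paper. Once it is available, the critical exponent costs one application of the Sobolev inequality to the part of $u_j$ which is removed by a truncation.

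The other ingredients are known. The lifting and its integration by parts formula come from~\cite{JerJun04,RinSha15}, and we record the direction of the derivative as an additional variable in the manner of~\cite[Theorem~2.39]{AmFuPa00}. Comparing this direction with a continuous field is a standard device in connection with Reshetnyak's theorem, compare~\cite{LucMod89,Spec11} and the tilt excess in~\cite[Section~4.4]{LaStUl22}. Perspective functions are used as in~\cite{GofSer64,DMas80,RinSha15}, and truncation is a classical way of proving uniform integrability. Beyond basic measure theory and the facts needed to define $\mcF$, we quote only Theorems~\ref{thmchain} and~\ref{thmsobolev} below. Both are textbook statements about a single $\BV$ function, and both are also used in~\cite{RinSha15}.

The paper is arranged as follows. Section~\ref{secprelims} fixes definitions and states the two quoted results. In Section~\ref{secliftings} we prove the approximation lemma and deduce the convergence of liftings and convergence in $\Lp^p$. Section~\ref{secproof} completes the proof of Theorem~\ref{thmmain} and closes with an example concerning the choice of norm.

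\section{Preliminaries}\label{secprelims}

From now on, $\Omega$ and $p$ are as in Theorem~\ref{thmmain}; in particular, $p$ is finite. Vectors and matrices carry the Euclidean (Frobenius) norm and inner product, and $\mathcal{L}^d$ is Lebesgue measure on $\Omega$.

\subsection{The recession function}

\begin{definition}[The recession function]\label{defrecession}
An integrand $f\in\C(\Omega\times\mbR^m\times\mbR^{m\times d})$ has a \textbf{recession function} if the joint limit
\[
f^\infty(x,y,A):=\lim_{\substack{(x',y',A')\to(x,y,A)\\ t\downarrow0}}t\,f(x',y',A'/t)
\]
exists in $\mbR$ at every $(x,y,A)\in\Omega\times\mbR^m\times\mbR^{m\times d}$.
\end{definition}

This is the definition of~\cite{RinSha15}, with $t$ replaced by $1/t$. It requires no uniformity as $x\to\pd\Omega$ or $|y|\to\infty$.

\subsection{Facts about $\BV$ functions}

Our reference for this subsection is~\cite[Chapter~3]{AmFuPa00}. For $v\in\BV(\Omega;\mbR^m)$, we write $Dv=\nabla v\,\mathcal{L}^d+D^sv$ for the Lebesgue decomposition of the derivative and $D_1v,\dots,D_dv$ for its columns. Outside a set which is negligible for $\mathcal{L}^d+|Dv|$, every $x\in\Omega$ is either a jump point of $v$, with one-sided limits $v^\pm(x)$, or a point at which $v$ has an approximate limit. In the second case we denote this limit by both $v^+(x)$ and $v^-(x)$. The functions $v^\pm$ can be taken to be Borel, and the \textbf{jump averaging function} is
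\[
v^\theta(x):=\theta v^+(x)+(1-\theta)v^-(x),\qquad\theta\in[0,1].
\]
At $\mathcal{L}^d$-almost every $x$, it equals $v(x)$ for all $\theta$.

\begin{theorem}[Vol'pert's chain rule, {\cite[Theorem~3.96]{AmFuPa00}}]\label{thmchain}
If $w\in\BV(\Omega;\mbR^n)$ and $\Phi\in\C^1(\mbR^n;\mbR^l)$ has bounded gradient, then $\Phi\circ w\in\BV(\Omega;\mbR^l)$ and
\[
D(\Phi\circ w)=\left(\int_0^1\nabla\Phi(w^\theta)\;\dd\theta\right)Dw.
\]
\end{theorem}

\begin{theorem}[The Sobolev inequality, {\cite[Corollary~3.49]{AmFuPa00}}]\label{thmsobolev}
There is a constant $c=c(\Omega,m,p)$ such that $\norm{w}_p\leq c\left(\norm{w}_1+|Dw|(\Omega)\right)$ for all $w\in\BV(\Omega;\mbR^m)$.
\end{theorem}

\subsection{Area-strict convergence}

Let $Z:=\mbR\times\mbR^{m\times d}$. We write its elements as $z=(t,A)$, and $A_1,\dots,A_d\in\mbR^m$ for the columns of $A$. To $v\in\BV(\Omega;\mbR^m)$ we attach the $Z$-valued measure $\Dhat v:=(\mathcal{L}^d,Dv)$. Its polar decomposition $\Dhat v=\sigma_v|\Dhat v|$ is given by
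\begin{equation}\label{eqpolar}
|\Dhat v|=\sqrt{1+|\nabla v|^2}\,\mathcal{L}^d+|D^sv|,\qquad
\sigma_v=\begin{cases}
(1,\nabla v)/\sqrt{1+|\nabla v|^2}&\mathcal{L}^d\text{-a.e.},\\[2pt]
\bigl(0,\frac{\dd D^sv}{\dd|D^sv|}\bigr)&|D^sv|\text{-a.e.}
\end{cases}
\end{equation}
The \textbf{area} of $v$ is the total mass of this measure, which by duality is
\begin{equation}\label{eqduality}
\mcA[v]:=|\Dhat v|(\Omega)=\sup\left\{\int_\Omega P\cdot\dd\Dhat v\;:\;P\in\C_c^\infty(\Omega;Z),\ |P|\leq1\right\}.
\end{equation}

\begin{definition}[Area-strict convergence]
A sequence $(u_j)\subset\BV(\Omega;\mbR^m)$ converges \textbf{area-strictly} to $u\in\BV(\Omega;\mbR^m)$ if $\norm{u_j-u}_1+|\mcA[u_j]-\mcA[u]|\to0$.
\end{definition}

This convergence comes from a metric, so continuity and sequential continuity coincide.

\section{Liftings and integration by parts}\label{secliftings}

In this section we represent a $\BV$ function by a positive measure on the locally compact space
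\[
X:=\Omega\times\mbR^m\times\{z=(t,A)\in Z\;:\;|z|=1,\ t\geq0\},
\]
and show that this measure depends continuously on the function. We then deduce that area-strict convergence implies convergence in $\Lp^p$.

\begin{definition}[Liftings]\label{deflifting}
The \textbf{lifting} $\lambda[v]$ of $v\in\BV(\Omega;\mbR^m)$ is the image in $X$ of the measure $|\Dhat v|\otimes\dd\theta$ on $\Omega\times[0,1]$ under the map $(x,\theta)\mapsto(x,v^\theta(x),\sigma_v(x))$. Thus, for a Borel function $h=h(x,y,z)$ which is non-negative or $\lambda[v]$-integrable,
\[
\ip{h}{\lambda[v]}:=\int_Xh\;\dd\lambda[v]=\int_\Omega\int_0^1h\bigl(x,v^\theta(x),\sigma_v(x)\bigr)\;\dd\theta\;\dd|\Dhat v|(x).
\]
\end{definition}

The mass of $\lambda[v]$ is $\mcA[v]$. Since the first component of $\sigma_v|\Dhat v|$ is $\mathcal{L}^d$, we also have
\begin{equation}\label{eqhorizontal}
\ip{t\,g(x,y)}{\lambda[v]}=\int_\Omega g(x,v(x))\;\dd x
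\end{equation}
for every continuous $g$ which is bounded or non-negative.

We say that $N\colon\Omega\times\mbR^m\times Z\to\mbR$ is of \textbf{divergence type} if
\begin{equation}\label{eqnull}
N(x,y,z)=t\,\psi_0(x,y)+\sum_{i=1}^d\nabla_y\psi_i(x,y)\cdot A_i\quad\text{ with }\psi_0,\dots,\psi_d\in\C_c^\infty(\Omega\times\mbR^m).
\end{equation}

\begin{lemma}\label{lemparts}
If $N$ is of divergence type, then $v\mapsto\ip{N}{\lambda[v]}$ is continuous on $\BV(\Omega;\mbR^m)$ with respect to the $\Lp^1$ norm.
\end{lemma}

\begin{proof}
For $1\leq i\leq d$, Theorem~\ref{thmchain} applied to $w(x):=(x,v(x))$ gives
\[
D_i(\psi_i\circ w)=(\pd_{x_i}\psi_i)(x,v)\,\mathcal{L}^d+\left(\int_0^1\nabla_y\psi_i(x,v^\theta)\;\dd\theta\right)\cdot D_iv.
\]
The left hand side has integral zero over $\Omega$, as $\psi_i\circ w$ has compact support. The last term has integral $\ip{\nabla_y\psi_i\cdot A_i}{\lambda[v]}$. Summing over $i$ and using~\eqref{eqhorizontal}, we find
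\[
\ip{N}{\lambda[v]}=\int_\Omega\Bigl(\psi_0-\sum_{i=1}^d\pd_{x_i}\psi_i\Bigr)(x,v(x))\;\dd x,
\]
and the function in brackets is Lipschitz.
\end{proof}

The next lemma is the heart of the proof. It involves no measures, and its point is that the constant depends on neither $P$ nor $\eps$.

\begin{lemma}\label{lemapprox}
For every $h\in\C_c^\infty(\Omega\times\mbR^m\times Z)$ there is a constant $C_h$ with the following property. Given $\eps>0$ and $P\in\C_c^\infty(\Omega;Z)$ with $|P|\leq1$, there exists $N$ of divergence type such that
\[
|h(x,y,z)-N(x,y,z)|\leq C_h\bigl(\eps+|z-P(x)|\bigr)\quad\text{ for all }(x,y,z)\in X.
\]
\end{lemma}

\begin{proof}
Choose $M$ and $R$ such that $|h|\leq M$, $|\nabla h|\leq M$, and $h=0$ for $|y|\geq R$. Write $P=(s,B)$, suppressing the dependence on $x$, and put $g(x,y):=h(x,y,P)$. Define $N$ by~\eqref{eqnull} with
\[
\psi_0:=s\,g,\qquad\psi_i(x,y):=|B_i|^2\int_0^{1/\eps}(1-\eps r)\,g(x,y-rB_i)\;\dd r\quad(1\leq i\leq d).
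\]
These functions are smooth, and they vanish if $x$ is outside the support of $P$ or if $|y|\geq R+1/\eps$.

When $B_i\neq0$, the set of those $r$ for which $|y-rB_i|<R$ has length at most $2R/|B_i|$. As $|B_i|\leq1$, it follows that
\begin{equation}\label{eqline}
|\nabla_y\psi_i|\leq2RM\qquad\text{and}\qquad|B_i|^2\int_0^{1/\eps}|g(x,y-rB_i)|\;\dd r\leq2RM.
\end{equation}
Both bounds are trivial when $B_i=0$. Next, $\nabla_yg(x,y-rB_i)\cdot B_i=-\frac{\dd}{\dd r}g(x,y-rB_i)$, so an integration by parts in $r$ yields
\[
\nabla_y\psi_i(x,y)\cdot B_i=|B_i|^2g(x,y)-\eps|B_i|^2\int_0^{1/\eps}g(x,y-rB_i)\;\dd r.
\]
We sum over $i$, add $s\psi_0=s^2g$, and use the second bound in~\eqref{eqline} to get
\[
\bigl||P|^2g(x,y)-N(x,y,P)\bigr|\leq2dRM\eps.
\]
Now let $|z|=1$, so that $1-|P|^2\leq2(1-|P|)\leq2|z-P|$. Then
\begin{align*}
|h(x,y,z)-g(x,y)|&\leq M|z-P|,\\
\bigl|g(x,y)-|P|^2g(x,y)\bigr|&\leq2M|z-P|,\\
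|N(x,y,P)-N(x,y,z)|&\leq(M+2dRM)|z-P|,
\end{align*}
where the last line uses the linearity of $N$ in $z$ and the first bound in~\eqref{eqline}. Adding the last four inequalities proves the lemma with $C_h=(4+2dR)M$.
\end{proof}

\begin{proposition}\label{propliftings}
If $u_j\to u$ area-strictly, then $\ip{h}{\lambda[u_j]}\to\ip{h}{\lambda[u]}$ for every $h\in\C_c(X)$.
\end{proposition}

\begin{proof}
The masses of $\lambda[u_j]$ and $\lambda[u]$ are at most $L:=\sup_j\mcA[u_j]<\infty$. By uniform approximation, we may therefore assume that $h$ is the restriction to $X$ of a function in $\C_c^\infty(\Omega\times\mbR^m\times Z)$.

Fix $\eps>0$. By~\eqref{eqduality}, there is a field $P=(s,B)\in\C_c^\infty(\Omega;Z)$ with $|P|\leq1$ such that
\begin{equation}\label{eqexcess}
\mcA[v]-\int_\Omega P\cdot\dd\Dhat v<\eps^2
\end{equation}
for $v=u$. The integral here equals $\int_\Omega\bigl(s-\sum_iv\cdot\pd_{x_i}B_i\bigr)\,\dd x$, which is $\Lp^1$-continuous in $v$. Hence~\eqref{eqexcess} also holds for $v=u_j$ when $j$ is large. On $X$ we have
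\begin{equation}\label{eqtilt}
|z-P(x)|^2\leq2\bigl(1-P(x)\cdot z\bigr),
\end{equation}
so every $v$ which satisfies~\eqref{eqexcess} has $\ip{|z-P(x)|^2}{\lambda[v]}\leq2\eps^2$. Let $N$ be given by Lemma~\ref{lemapprox}. By the Cauchy--Schwarz inequality,
\[
\ip{|h-N|}{\lambda[v]}\leq C_h\bigl(L+\sqrt{2L}\bigr)\eps\quad\text{ for }v=u\text{ and for }v=u_j\text{ with }j\text{ large}.
\]
Since $\ip{N}{\lambda[u_j]}\to\ip{N}{\lambda[u]}$ by Lemma~\ref{lemparts}, we conclude that
\[
\limsup_{j\to\infty}\bigl|\ip{h}{\lambda[u_j]}-\ip{h}{\lambda[u]}\bigr|\leq2C_h\bigl(L+\sqrt{2L}\bigr)\eps,
\]
and we let $\eps\downarrow0$.
\end{proof}

The assumption of compact support is removed as in the proof of the Dominated Convergence Theorem.

\begin{corollary}\label{cordominated}
Let $u_j\to u$ area-strictly, and let $h,H\in\C(X)$ satisfy $|h|\leq H$ and $\ip{H}{\lambda[u_j]}\to\ip{H}{\lambda[u]}<\infty$. Then $\ip{h}{\lambda[u_j]}\to\ip{h}{\lambda[u]}$. In particular, this conclusion holds for every bounded $h\in\C(X)$.
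\end{corollary}

\begin{proof}
Each of the non-negative functions $H\pm h$ is an increasing limit of non-negative functions in $\C_c(X)$. Proposition~\ref{propliftings} and monotone convergence thus give
\[
\ip{H\pm h}{\lambda[u]}\leq\liminf_{j\to\infty}\ip{H\pm h}{\lambda[u_j]},
\]
and we subtract the convergent integrals of $H$. For bounded $h$ we may take $H$ to be constant, because $\mcA[u_j]\to\mcA[u]$.
\end{proof}

We now turn to convergence in $\Lp^p$. The same argument covers all admissible exponents, critical or not, in all dimensions.

\begin{proposition}\label{propembedding}
If $u_j\to u$ area-strictly, then $u_j\to u$ in $\Lp^p(\Omega;\mbR^m)$.
\end{proposition}

\begin{proof}
Take $\chi\in\C_c^\infty(\mbR^m;[0,1])$ equal to $1$ on the unit ball and, for $k\in\mathbb{N}$, set
\[
T_k(y):=\chi(y/k)\,y,\qquad Q_k(y):=y-T_k(y).
\]
Then $Q_k(y)=0$ for $|y|<k$, we have $|Q_k(y)|\leq|y|$, and $\nabla Q_k(y)=\nabla Q_1(y/k)$ is bounded uniformly in $y$ and $k$. Theorems~\ref{thmchain} and~\ref{thmsobolev}, together with $|Dv|\leq|\Dhat v|$, show that
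\[
\norm{Q_k\circ v}_p\leq c\bigl(\norm{Q_k\circ v}_1+\ip{|\nabla Q_k(y)|}{\lambda[v]}\bigr)=:\rho_k[v]\quad\text{ for all }v\in\BV(\Omega;\mbR^m).
\]
Fix $k$. Since $\nabla Q_k$ is bounded and continuous, the $\Lp^1$ convergence of $(u_j)$ and Corollary~\ref{cordominated} give $\rho_k[u_j]\to\rho_k[u]$. Since $T_k$ is bounded and Lipschitz and $p<\infty$, we also have $T_k\circ u_j\to T_k\circ u$ in $\Lp^p$. Consequently,
\[
\limsup_{j\to\infty}\norm{u_j-u}_p\leq\limsup_{j\to\infty}\norm{Q_k\circ u_j}_p+\norm{Q_k\circ u}_p\leq2\rho_k[u].
\]
By dominated convergence, $\rho_k[u]\to0$ as $k\to\infty$.
\end{proof}

\begin{remark}
The arguments of this section also apply to strict convergence, that is, when $u_j\to u$ in $\Lp^1$ and $|Du_j|(\Omega)\to|Du|(\Omega)$. One replaces $Z$ by $\mbR^{m\times d}$ and $\Dhat v$ by $Dv$, and deletes $t$, $s$ and $\psi_0$. This recovers the strict continuity of $\mcF$ for continuous integrands which are positively $1$-homogeneous in $A$ and satisfy $|f|\leq C|A|$, due to~\cite{JerJun04}, as well as the strict continuity of the embedding $\BV\hookrightarrow\Lp^{d/(d-1)}$ for $d\geq2$, due to~\cite{RinSha15}.
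\end{remark}

\section{Perspective functions and unbounded integrands}\label{secproof}

It remains to express $\mcF[v]$ as an integral against $\lambda[v]$ and to find a majorant to which Corollary~\ref{cordominated} applies.

\begin{definition}[The perspective function]
For $f$ as in Theorem~\ref{thmmain}, the \textbf{perspective function} $\tilde f\colon X\to\mbR$ is
\[
\tilde f(x,y,(t,A)):=\begin{cases}
t\,f(x,y,A/t)&\text{ if }t>0,\\
f^\infty(x,y,A)&\text{ if }t=0.
\end{cases}
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The function $\tilde f$ is continuous where $t>0$, because $f$ is. At a point with $t=0$, and for any $\eps>0$, Definition~\ref{defrecession} gives $|t'f(x',y',A'/t')-f^\infty(x,y,A)|\leq\eps$ for all $(x',y',A')$ near $(x,y,A)$ and all small $t'>0$. Letting $t'\downarrow0$ gives $|f^\infty(x',y',A')-f^\infty(x,y,A)|\leq\eps$ as well. Hence $\tilde f\in\C(X)$.

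By~\eqref{eqgrowth}, and by passing to the limit when $t=0$,
\[
|\tilde f|\leq C(t+t|y|^p+|A|)\leq C(2+t|y|^p)=:H\quad\text{ on }X.
\]
For every $v\in\BV(\Omega;\mbR^m)$, the formulas~\eqref{eqhorizontal} and~\eqref{eqpolar} show respectively that
\[
\ip{H}{\lambda[v]}=C\bigl(2\mcA[v]+\norm{v}_p^p\bigr)<\infty\qquad\text{and}\qquad\bigl\langle\tilde f,\lambda[v]\bigr\rangle=\mcF[v].
\]
If $u_j\to u$ area-strictly, then $\ip{H}{\lambda[u_j]}\to\ip{H}{\lambda[u]}$ by Proposition~\ref{propembedding}. Corollary~\ref{cordominated} with $h=\tilde f$ now yields $\mcF[u_j]\to\mcF[u]$.
\end{proof}

The inequality~\eqref{eqtilt} relies on the norm being Euclidean. We end with an example which shows that, as is familiar from Reshetnyak's theorem, an arbitrary norm would not do.

\begin{example}
Let $\Omega=(-1,1)$ and $m=2$, so that $A=(a_1,a_2)\in\mbR^2$, and put $\varphi(r):=\min\{\max\{r,0\},1\}$. For $j\geq2$, the functions $u_j(x):=(\varphi(jx),\varphi(jx-1))$ run along two sides of the unit square. They converge in $\Lp^1$ to the function $u$ which equals $(0,0)$ for $x<0$ and $(1,1)$ for $x>0$. If the area is computed with $|a_1|+|a_2|$ in place of $|A|$, then
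\[
\mcA[u_j]=2-\frac2j+\frac2j\sqrt{1+j^2}\to4=\mcA[u].
\]
For $f(x,y,A):=\varphi(y_1)a_2$, however, we have $\mcF[u_j]=1$ and $\mcF[u]=\int_0^1\theta\;\dd\theta=\frac12$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AmbDal92}
L.~Ambrosio and G.~Dal Maso.
\newblock {\em On the relaxation in $\BV(\Omega;\mbR^m)$ of quasi-convex integrals.}
\newblock J. Funct. Anal., 109:76--97, 1992.

\bibitem{AmFuPa00}
L.~Ambrosio, N.~Fusco and D.~Pallara.
\newblock {\em Functions of Bounded Variation and Free Discontinuity Problems.}
\newblock Oxford Mathematical Monographs. Oxford University Press, 2000.

\bibitem{DMas80}
G.~Dal Maso.
\newblock {\em Integral representation on $\BV(\Omega)$ of $\Gamma$-limits of variational integrals.}
\newblock Manuscripta Math., 30:387--416, 1980.

\bibitem{Dell91}
S.~Delladio.
\newblock {\em Lower semicontinuity and continuity of functions of measures with respect to the strict convergence.}
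\newblock Proc. Roy. Soc. Edinburgh Sect. A, 119:265--278, 1991.

\bibitem{FonMul93}
I.~Fonseca and S.~M\"uller.
\newblock {\em Relaxation of quasiconvex functionals in $\BV(\Omega,\mbR^p)$ for integrands $f(x,u,\nabla u)$.}
\newblock Arch. Ration. Mech. Anal., 123:1--49, 1993.

\bibitem{GofSer64}
C.~Goffman and J.~Serrin.
\newblock {\em Sublinear functions of measures and variational integrals.}
\newblock Duke Math. J., 31:159--178, 1964.

\bibitem{JerJun04}
R.~L. Jerrard and N.~Jung.
\newblock {\em Strict convergence and minimal liftings in $\BV$.}
\newblock Proc. Roy. Soc. Edinburgh Sect. A, 134:1163--1176, 2004.

\bibitem{KriRin10}
J.~Kristensen and F.~Rindler.
\newblock {\em Relaxation of signed integral functionals in $\BV$.}
\newblock Calc. Var. Partial Differential Equations, 37:29--62, 2010.

\bibitem{LaStUl22}
T.~Laux, K.~Stinson and C.~Ullrich.
\newblock {\em Diffuse-interface approximation and weak-strong uniqueness of anisotropic mean curvature flow.}
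\newblock arXiv:2212.11939, 2022.

\bibitem{LucMod89}
S.~Luckhaus and L.~Modica.
\newblock {\em The Gibbs--Thompson relation within the gradient theory of phase transitions.}
\newblock Arch. Ration. Mech. Anal., 107:71--83, 1989.

\bibitem{Mucc22}
D.~Mucci.
\newblock {\em Strict convergence with equibounded area and minimal completely vertical liftings.}
\newblock Nonlinear Anal., 221:112943, 2022.

\bibitem{RaiSko19}
B.~Rai\c{t}\u{a} and A.~Skorobogatova.
\newblock {\em Continuity and canceling operators of order $n$ on $\mbR^n$.}
\newblock arXiv:1903.03574, 2019.

\bibitem{Resh68}
Yu.~G. Reshetnyak.
\newblock {\em Weak convergence of completely additive vector functions on a set.}
\newblock Siberian Math. J., 9:1039--1045, 1968.

\bibitem{RinSha15}
F.~Rindler and G.~Shaw.
\newblock {\em Strictly continuous extension of functionals with linear growth to the space $\BV$.}
\newblock Q. J. Math., 66:953--978, 2015. arXiv:1312.4554.

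\bibitem{RinSha19}
F.~Rindler and G.~Shaw.
\newblock {\em Liftings, Young measures, and lower semicontinuity.}
\newblock Arch. Ration. Mech. Anal., 232:1227--1328, 2019. arXiv:1708.04165.

\bibitem{Ruf18}
M.~Ruf.
\newblock {\em On the continuity of functionals defined on partitions.}
\newblock Adv. Calc. Var., 11:335--339, 2018.

\bibitem{Spec11}
D.~Spector.
\newblock {\em Simple proofs of some results of Reshetnyak.}
\newblock Proc. Amer. Math. Soc., 139:1681--1690, 2011.

\end{thebibliography}

\end{document}
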